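\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coralph}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\wS}{\widetilde S}
\newcommand{\cor}{\leftrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
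\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\POm}{\mathrm P\Omega}

\title{The isomorphism problem for integral group rings\\ of almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite almost simple group is determined up to isomorphism by its integral group ring. For a socle of Lie type, we recover the field and graph automorphisms from cohomology in non-defining characteristic. We then determine how they are combined with diagonal automorphisms, using regular unipotent classes and representations of small degree.
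\end{abstract}

\tableofcontents

\section{Introduction}

One of the oldest questions on group rings asks which finite groups $G$ can be reconstructed from the ring $\ZZ G$. This \emph{isomorphism problem} goes back to Higman \cite{Hig40}, who settled it for abelian groups. The answer is also positive for metabelian groups, by Whitcomb \cite{Whi68}, and for nilpotent groups, by Roggenkamp--Scott \cite{RS87}. It is negative in general: Hertweck \cite{Her01} found two non-isomorphic solvable groups with isomorphic integral group rings.

Our subject is the case of almost simple groups, that is, groups $G$ with $S\leq G\leq\Aut(S)$ for a non-abelian finite simple group $S$. Kimmerle--Lyons--Sandling--Teague \cite{KLST90} proved that $\ZZ G$ determines the chief factors of $G$. This solves the problem for simple groups (see also the survey \cite{Kim02}), and more generally whenever $\Out(S)$ is cyclic. However, the chief factors do not tell us which subgroup of $\Out(S)$ is induced by $G$.

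Many groups that are close to being simple are already determined by their complex group algebras. This holds for all quasisimple groups, by work completed in \cite{BNOT15}, and for some families of almost simple groups, such as the symmetric groups \cite{TV11} and the projective general unitary groups of dimension three \cite{SI17}. This method cannot reach all almost simple groups. Indeed, answering Problem 21.59(a) of the Kourovka Notebook, Bian--Yang \cite{BY26} recently constructed arbitrarily large families of non-isomorphic almost simple groups with the same socle and isomorphic complex group algebras. One such pair has socle $\PSL_5(11^5)$. To our knowledge, the question over $\ZZ$ has remained open. Our main result answers it.

\begin{theo}\label{thm:A}
Let $G$ be a finite almost simple group and let $H$ be a group such that $\ZZ G\cong\ZZ H$ as rings. Then $G\cong H$.
\end{theo}

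An isomorphism of integral group rings induces a bijection between the normal subgroups (see Theorem \ref{thm:classical}). For arbitrary finite groups, we obtain the following supplement to \cite{KLST90}: the group ring determines the group of automorphisms induced on each non-abelian simple chief factor.

\begin{coralph}\label{cor:B}
Let $G$ and $H$ be finite groups with $\ZZ G\cong\ZZ H$. Let $K/L$ be a non-abelian simple chief factor of $G$, and let $K'/L'$ be the corresponding chief factor of $H$. Then $G/\Cent_G(K/L)\cong H/\Cent_H(K'/L')$.
\end{coralph}

By the classification of finite simple groups, Theorem \ref{thm:A} reduces to the case that $S$ is of Lie type. Then $\Out(S)=D\rtimes E$, where $D$ consists of the diagonal automorphisms and $E$ is generated by field and graph automorphisms. We must show that $G/S$ and $H/S$ are conjugate in this group. The first step is taken in Section \ref{sec:coh}, where we use the action of $\Out(S)$ on the cohomology of $S$ to prove the following.

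\begin{theo}\label{thm:C}
Let $G$ and $H$ be almost simple groups with socle $S$, where $\Out(S)$ is not cyclic. Suppose that an augmentation-preserving isomorphism $\ZZ G\to\ZZ H$ maps the class sum of $g\in G$ to the class sum of $h\in H$. Then the images of $g$ and $h$ in $E$ are conjugate.
\end{theo}

In Section \ref{sec:reg}, we use regular unipotent elements to decide which elements of $G/S$ are conjugate into $E$. Section \ref{sec:D} treats the groups $\POm_{2n}^+(q)$ with $n$ even, and Section \ref{sec:cyclic} treats all the others. The linear and unitary groups need the most care. For these we also use the adjoint module in defining characteristic and the extendibility of a Weil character.

The idea of controlling isomorphisms of integral group rings through modules in defining characteristic and through primes with cyclic Sylow subgroups appears in the work of Bleher--Hiss--Kimmerle \cite{BHK95} and Bleher \cite{Ble99} on the second Zassenhaus conjecture. That conjecture asks, more strongly, for any two group bases of $\ZZ G$ to be conjugate in $\mathbb QG$. We make no claim about it here.

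\section{Preliminaries on integral group rings}\label{sec:prelim}

In this section, $G$ and $H$ are arbitrary finite groups with isomorphic integral group rings.

\begin{notation}\label{not:ring}
We identify $\ZZ G$ and $\ZZ H$ and call this ring $\Lambda$. After replacing each element of $H$ by its negative if necessary, we may assume that $G$ and $H$ define the same augmentation on $\Lambda$. For $g\in G$ and $h\in H$, we write $g\cor h$ if the sum of the $G$-conjugates of $g$ equals the sum of the $H$-conjugates of $h$.
\end{notation}

Parts (a)--(c) below are classical results of Glauberman and Passman, see \cite{Pas65} and \cite[\S36]{Seh93}. Part (d) is the main result of \cite{KLST90}.

\begin{theorem}\label{thm:classical}
\begin{enumerate}[(a)]
\item The relation $\cor$ defines a bijection between the conjugacy classes of $G$ and those of $H$.
\item If $g\cor h$, then $g^i\cor h^i$ for all $i\in\ZZ$.
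\item For $N\lhd G$, the classes corresponding to those in $N$ form a normal subgroup $N'$ of $H$. The maps $\Lambda\to\ZZ[G/N]$ and $\Lambda\to\ZZ[H/N']$ have the same kernel.
\item The groups $G$ and $H$ have the same chief factors, up to isomorphism.
\end{enumerate}
\end{theorem}

Thus if $g\cor h$, then $g$ and $h$ have the same order, their centralizers have the same order, and they have the same trace in every complex representation of $\Lambda$. By (c), we may identify $\ZZ[G/N]$ with $\ZZ[H/N']$, so that $\cor$ is also defined for these quotients. The image of a class sum is a positive multiple of a class sum, so $g\cor h$ implies $gN\cor hN'$. It follows that if $x\cor y$ are cosets of $N$ and $N'$, then for every $g\in x$ there is some $h\in y$ with $g\cor h$.

\begin{lem}\label{lem:charpoly}
Let $\ell$ be a prime and let $V$ be a finite-dimensional module for $\overline\FF_\ell\otimes\Lambda$. If $g\cor h$, then $g$ and $h$ have the same characteristic polynomial on $V$.
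\end{lem}

\begin{proof}
By Theorem \ref{thm:classical}(b), we may replace $g$ and $h$ by their $\ell'$-parts. Since the decomposition map is surjective, the class of $V$ in the Grothendieck group is an integral combination of reductions of lattices in characteristic zero. This relation involves only the ring $\Lambda$, so it holds for both $G$ and $H$. Hence the Brauer character of $V$ as a $G$-module takes the same value at $g$ as the Brauer character of $V$ as an $H$-module takes at $h$. The same is true for $g^i$ and $h^i$ for all $i$, and these values determine the eigenvalues.
\end{proof}

The subrings $\ZZ N$ and $\ZZ N'$ of $\Lambda$ need not be equal. Nevertheless, we can compare the outer actions on $N$ and $N'$ through cohomology.

\begin{lem}\label{lem:coh}
Let $N\lhd G$, and let $x\in G/N$ and $y\in H/N'$ with $x\cor y$. Then for every prime $\ell$ and every $i\geq0$, the characteristic polynomial of $x$ on $H^i(N,\FF_\ell)$ equals that of $y$ on $H^i(N',\FF_\ell)$.
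\end{lem}

\begin{proof}
Write $\overline\Lambda:=\ZZ[G/N]=\ZZ[H/N']$, and view $\FF_\ell$ as a $\Lambda$-module through the augmentation. Right multiplication on $\overline\Lambda$ makes $\Ext^i_\Lambda(\overline\Lambda,\FF_\ell)$ a left $\overline\Lambda$-module. Since $\overline\Lambda=\Ind_N^G\ZZ$, Shapiro's lemma identifies this module with $H^i(N,\FF_\ell)$ under the usual action of $G/N$. For the same reason, it is $H^i(N',\FF_\ell)$ under the usual action of $H/N'$. Now apply Lemma \ref{lem:charpoly} to $\overline\Lambda$.
\end{proof}

\section{Automorphisms of groups of Lie type}\label{sec:setup}

\subsection{Reduction and notation}

From now on, let $G$ be almost simple with socle $S$, and keep Notation \ref{not:ring}. By Theorem \ref{thm:classical}(c), the group $H$ has a unique minimal normal subgroup $S'$, and $|S'|=|S|$. In particular, $S'$ is not abelian. As $\Out(S)$ is solvable, Theorem \ref{thm:classical}(d) gives $S'\cong S$. Hence $H$ is almost simple.

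We choose an isomorphism $S'\cong S$ and use it to regard both $G$ and $H$ as subgroups of $\Aut(S)$. (This identification is unrelated to the way in which they lie in $\Lambda$.) Put
\[X:=G/S\quad\text{and}\quad Y:=H/S.\]
These are subgroups of $\Out(S)$ of the same order, and it suffices to prove that they are conjugate. Changing the chosen isomorphism replaces $Y$ by an arbitrary conjugate, and we may likewise replace $X$ by a conjugate.

If $\Out(S)$ is cyclic, then $X=Y$. \emph{We therefore assume, until the proof of Theorem \ref{thm:A}, that $\Out(S)$ is not cyclic.} Viewing $\mathfrak A_6$ as $\PSL_2(9)$, we see from the classification and \cite[Thms.~2.5.1, 2.5.12]{GLS98} that $S$ is of one of the Lie types in Table \ref{tab:primes} below and has no exceptional graph automorphism. We can then describe $\Aut(S)$ as follows.

\begin{notation}\label{not:lie}
Let $\bG$ be a simple algebraic group of adjoint type over $\overline\FF_p$, of rank $r$ and with Weyl group $W$. Fix a Borel subgroup $\bB=\bT\bU$ and a pinning. Let $\varphi$ be the associated split Frobenius endomorphism over $\FF_p$. Graph automorphisms are always taken to preserve the pinning. Let $q=p^f$, and let $F=\varphi^f$ in the untwisted case and $F=\varphi^f\gamma$ in the twisted case, where $\gamma$ is a graph automorphism of order $2$. We choose these data so that $S$ is the derived subgroup of $\wS:=\bG^F$. Then
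\[\Aut(S)=\wS\rtimes E,\qquad \Out(S)=D\rtimes E,\qquad D:=\wS/S,\qquad E=\langle\varphi\rangle\times\Gamma.\]
In the untwisted case, $\varphi$ has order $f$ on $S$ and $\Gamma$ is the group of graph automorphisms. In the twisted case, $\varphi$ has order $2f$ on $S$, the element $\varphi^f$ acts as $\gamma$, and $\Gamma:=1$. We write $\pi$ for the projections of $\Aut(S)$ and $\Out(S)$ onto $E$.
\end{notation}

The order of $D$ is prime to $p$. Unless $S=\POm^+_{2n}(q)$ with $n\geq4$ even, the group $D$ is cyclic and $E$ is abelian. If $D$ is cyclic, then $\varphi$ acts on it by $p$-th powers. If moreover $|D|>2$, then the graph automorphism of order $2$ inverts $D$.

\subsection{Shintani descent}

Let $Z$ be the center of the simply connected cover $\bG_{\mathrm{sc}}$. For a Frobenius endomorphism $\sigma$, there is a surjective homomorphism
\[\kappa_\sigma\colon\bG^\sigma\longrightarrow Z/[Z,\sigma],\qquad a\longmapsto \hat a^{-1}\sigma(\hat a)\,[Z,\sigma],\]
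where $\hat a\in\bG_{\mathrm{sc}}$ is a lift of $a$. Its kernel is the image of $\bG_{\mathrm{sc}}^\sigma$. We use $\kappa_F$ to identify $D$ with $Z/[Z,F]$. We need the following standard form of Shintani's norm map \cite{Shi76}.

\begin{lem}\label{lem:shintani}
Let $\sigma$ be the product of $\varphi^{f/k}$ and a possibly trivial graph automorphism, and assume that $\sigma^k=F$. There is a bijection $g\mapsto g_0$ from the $\wS$-classes in the coset $\wS\sigma$ to the classes of $\bG^\sigma$ such that:
\begin{enumerate}[(a)]
\item $g^k$ is $\bG$-conjugate to $g_0$;
\item $\Cent_{\wS}(g)\cong\Cent_{\bG^\sigma}(g_0)$; and
\item if $gS=\delta\sigma$ with $\delta\in D$, then $\kappa_\sigma(g_0)$ is the image of $\delta$ in $D/[D,\sigma]=Z/[Z,\sigma]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=a\sigma$. By the Lang--Steinberg theorem, we have $\hat a=b^{-1}\sigma(b)$ for some $b\in\bG_{\mathrm{sc}}$. Let $g_0$ be the image of $F(b)b^{-1}$ in $\bG$. With $z:=\hat a^{-1}F(\hat a)\in Z$, we have
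\[\sigma(F(b)b^{-1})=F(b\hat a)(b\hat a)^{-1}=z\,F(b)b^{-1}.\]
This shows that $g_0\in\bG^\sigma$ and proves (c). Conjugation by $b$ maps $g^k=a\sigma(a)\cdots\sigma^{k-1}(a)$ to $g_0$, and maps $\Cent_{\wS}(g)$ onto $\Cent_{\bG^\sigma}(g_0)$. The class of $g_0$ depends only on that of $g$. The inverse map is obtained by solving $F(b)b^{-1}=g_0$ for $b\in\bG$ and putting $a=b^{-1}\sigma(b)$.
\end{proof}

Conjugation by $\wS$ changes $\delta$ by an arbitrary element of $[D,\sigma]$. So for a given $\delta\in D$, every $g_0\in\bG^\sigma$ with $\kappa_\sigma(g_0)=\delta[D,\sigma]$ arises from some $g$ with $gS=\delta\sigma$.

\section{Field and graph automorphisms}\label{sec:coh}

Here we prove Theorem \ref{thm:C}, by applying Lemma \ref{lem:coh} at two suitably chosen primes.

\subsection{The action on cohomology}

Let $\ell$ be a prime divisor of $|S|$ with $\ell\nmid p|W|$, and let $P$ be a Sylow $\ell$-subgroup of $S$. Then $P$ lies in an $F$-stable maximal torus of $\bG$. Its rank is the multiplicity of the cyclotomic polynomial $\Phi_j$ in the order polynomial of $(\bG,F)$, where $j$ is the order of $q$ modulo $\ell$; see \cite[\S25]{MT11}. Put $W_P:=\Norm_S(P)/\Cent_S(P)$. Since $P$ is abelian and $\ell$ is odd, Swan's theorem \cite{Swa60} gives
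\begin{equation}\label{eq:swan}
H^*(S,\FF_\ell)=\Big(\textstyle\bigwedge\Hom(P,\FF_\ell)\otimes R\Big)^{W_P},
\end{equation}
where $R$ is the symmetric algebra on the dual of $\Omega_1(P)$, placed in degree $2$. Each outer automorphism of $S$ has a representative that normalizes $P$, and it acts on \eqref{eq:swan} through the restriction of this representative to $P$.

\begin{lem}\label{lem:sylow}
Keep the notation above.
\begin{enumerate}[(a)]
\item Modulo $W_P$, the group $D$ acts trivially on $P$, and $\varphi$ acts as $u\mapsto u^p$. In types $\mathrm A$ and $\mathrm E_6$, the non-trivial graph automorphism acts as $u\mapsto u^{-1}$.
\item If $P$ has rank at most $2$, then $\varphi$ acts as a scalar on $H^i(S,\FF_\ell)$ for every odd $i$.
\item An automorphism of $S$ that acts trivially on $H^i(S,\FF_\ell)$ for all odd $i$ fixes every conjugacy class of elements of order $\ell$.
\end{enumerate}
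\end{lem}

\begin{proof}
For a semisimple element $s$ of a connected reductive group, the component group of its centralizer is a section of the Weyl group and has exponent dividing the order of $s$ \cite[\S14]{MT11}. Applying this successively to generators of $P$, we see that $\Cent_\bG(P)$ is connected. This centralizer contains an $F$-stable maximal torus, so $\wS=S\Cent_{\wS}(P)$. This proves the claim about $D$.

Since $P$ is conjugate into $\bT$, the homomorphisms $u\mapsto\varphi(u)$ and $u\mapsto u^p$ from $P$ to $S$ are conjugate in $\bG$. The conjugating elements form an $F$-stable coset of $\Cent_\bG(P)$. By the Lang--Steinberg theorem this coset meets $\wS$, and hence it meets $S$. The same argument applies to the graph automorphism in types $\mathrm A$ and $\mathrm E_6$, which acts on $\bT$ as inversion followed by the longest element of $W$. This proves (a).

If $P$ has rank at most $2$, then classes of odd degree in \eqref{eq:swan} involve only the first exterior power. Hence (b) follows from (a).

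For (c), note that the integral cohomology of $S$ has non-zero $\ell$-torsion, so the odd-degree part of \eqref{eq:swan} is non-zero. It is a torsion-free module over $R^{W_P}$. An automorphism acting trivially on it must therefore act trivially on $R^{W_P}$. As the invariants separate the $W_P$-orbits on $\Omega_1(P)$, it fixes each of these orbits.
\end{proof}

\subsection{The choice of primes}

We use the integers $j_1$, $a$ and $j_2$ listed in Table \ref{tab:primes}. There $n_{\mathrm{ev}}$ and $n_{\mathrm{od}}$ denote the even and the odd member of $\{n-1,n\}$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
type & $\mathrm A_{n-1}$ & ${}^2\mathrm A_{n-1}$ & $\mathrm B_n,\mathrm C_n$ & $\mathrm D_n$ & ${}^2\mathrm D_n$ & $\mathrm E_6$ & ${}^2\mathrm E_6$ & $\mathrm E_7$\\
 & $n\geq2$ & $n\geq3$ & $n\geq 2$ & $n\geq4$ & $n\geq4$ & & &\\
\hline
$j_1$ & $n_{\mathrm{ev}}$ & $2n_{\mathrm{od}}$ & $2n$ & $2n-2$ & $2n$ & $12$ & $18$ & $18$\\
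$a$ & $n_{\mathrm{ev}}$ & $n_{\mathrm{od}}$ & $2n$ & $2n-2$ & $n$ & $12$ & $9$ & $18$\\
$j_2$ (if $\Gamma\neq1$) & $n_{\mathrm{od}}$ & & & $n$ & & $9$ & &\\
\hline
\end{tabular}
\caption{The integers used to detect field and graph automorphisms}\label{tab:primes}
\end{table}

\begin{lem}\label{lem:ell1}
Assume that $\varphi$ acts non-trivially on $S$. Then there is a prime $\ell$ such that $H^{2a}(S,\FF_\ell)$ has dimension one and the kernel of the action of $\Out(S)$ on it is $D\Gamma$.
\end{lem}

\begin{proof}
Either $f\geq2$ or $F$ is twisted, so $j_1f\geq4$. If $p=2$ and $j_1f=6$, then $S$ is $\PSL_2(8)$, $\PSL_3(8)$ or $\PSU_4(2)$. These have cyclic outer automorphism groups and have been excluded. Hence by Zsigmondy's theorem, there is a prime $\ell$ such that $p$ has order $j_1f$ modulo $\ell$. Since $\ell>j_1f$, we have $\ell\nmid|W|$.

The polynomial $\Phi_{j_1}$ divides the order polynomial exactly once, and the relative Weyl group of the corresponding torus has order $a$. So $P$ is cyclic and $|W_P|=a$; see \cite[\S25]{MT11}. By \eqref{eq:swan}, the space $H^{2a}(S,\FF_\ell)$ is spanned by the $a$-th power of a linear form on $\Omega_1(P)$. By Lemma \ref{lem:sylow}(a), the group $D$ acts trivially on it, and $\varphi$ acts by a scalar of order $j_1f/a$. This is the order of $\varphi$ in $E$.

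It remains to see that $\Gamma$ acts trivially. In types $\mathrm A$ and $\mathrm E_6$, this holds since $a$ is even. In type $\mathrm D_n$, an element of order $\ell$ has a non-degenerate $2$-dimensional fixed space on the natural module, so it is centralized by a reflection. Hence the graph automorphism that agrees with a reflection modulo $\wS$ acts trivially, and its conjugates generate $\Gamma$.
\end{proof}

\begin{lem}\label{lem:ell2}
Assume that $\Gamma\neq1$. Then there is a prime divisor $\ell\geq5$ of $|S|$ with $\ell\nmid p|W|$, such that $P$ has rank at most $2$ and $\Gamma$ acts faithfully on the set of classes of elements of order $\ell$ in $S$.
\end{lem}

\begin{proof}
We have $j_2\geq3$. If $(q,j_2)=(2,6)$, then $S=\Omega_{12}^+(2)$, which has been excluded. So there is a prime $\ell$ such that $q$ has order $j_2$ modulo $\ell$. Then $\ell>j_2$, and $\ell>2j_2$ if $j_2$ is odd. Hence $\ell\geq 5$ and $\ell\nmid|W|$.

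In types $\mathrm A$ and $\mathrm E_6$, the group $P$ is cyclic and $|W_P|=j_2$ is odd. So elements of order $\ell$ are not real, and the claim follows from Lemma \ref{lem:sylow}(a).

In type $\mathrm D_n$, the rank of $P$ is $\gcd(2,n)$. An element of order $\ell$ in a Levi subgroup $\GL_n(q)$ has no eigenvalue $\pm1$ on the natural module. Its centralizer in the full orthogonal group over $\overline\FF_p$ is then connected, so its class is moved by a reflection. This completes the proof for $n\geq5$.

For $n=4$, we must also show that triality moves some class. Take an element of order $\ell$ in $\Omega_4^-(q)$. For a suitable $\zeta$ of order $\ell$, its eigenvalues on the natural module are $\zeta^{\pm2},\zeta^{\pm2q},1,1,1,1$. Its eigenvalues on the half-spin modules are of the form $\zeta^{\pm1\pm q}$, and none of these is $1$. So its class is moved by triality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
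Write $\pi(g)=\varphi^i\gamma_1$ and $\pi(h)=\varphi^{i'}\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$. Lemmas \ref{lem:coh} and \ref{lem:ell1} show that $\varphi^i=\varphi^{i'}$ in $E$.

Suppose that $\Gamma\neq1$, and let $\ell$ be as in Lemma \ref{lem:ell2}. By Lemma \ref{lem:coh} and Lemma \ref{lem:sylow}(a),(b), the elements $\gamma_1$ and $\gamma_2$ have the same eigenvalues on each odd-degree component of $H^*(S,\FF_\ell)$. They act semisimply since $\ell\geq5$, and $\Gamma$ acts faithfully on the sum of these components by Lemma \ref{lem:sylow}(c). Hence $\gamma_1$ and $\gamma_2$ have the same order. As $\Gamma$ is isomorphic to $\mathfrak S_2$ or $\mathfrak S_3$, they are conjugate.
\end{proof}

\section{Diagonal automorphisms and regular unipotent elements}\label{sec:reg}

We now turn to the component in $D$ of an outer automorphism.

\begin{defi}
We call an element of $\Out(S)$ \emph{standard} if it is conjugate to an element of $E$.
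\end{defi}

The aim of this section is the following statement.

\begin{prop}\label{prop:standard}
Assume that $\gcd(|D|,|E|)>1$ and $S\neq\POm_8^+(3)$. Let $x\in X$ and $y\in Y$ with $x\cor y$. Then $x$ is standard if and only if $y$ is standard.
\end{prop}

Let $\bU_2$ be the product of the root subgroups for the non-simple positive roots. The pinning identifies $\bU/\bU_2$ with $\overline\FF_p^{\,r}$, and we call the entries of $u\bU_2$ the \emph{simple coordinates} of $u\in\bU$. Recall that $u$ is regular if and only if these are all non-zero, in which case $\bB$ is the only Borel subgroup containing $u$ \cite[\S12.2]{DM20}. Since $\bG$ is adjoint, $\bT$ acts simply transitively on the vectors all of whose entries are non-zero.

Let $\Xi$ be the set of elements of $\bU^F$ whose simple coordinates all equal $1$. This is an $E$-stable coset of $\bU_2^F$. By the preceding remarks, every regular unipotent element of $S$ is $\wS$-conjugate into $\Xi$, and
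\begin{equation}\label{eq:xi}
\text{if $b\in\wS$ conjugates an element of $\Xi$ into $\Xi$, then $b\in\bU^F\leq S$.}
\end{equation}

\begin{lem}\label{lem:test}
Let $x\in\Out(S)$, with $p'$-part $x_{p'}$. Then $x$ is standard if and only if the coset $x_{p'}$ contains an element whose $p$-part is a regular unipotent element of $S$.
\end{lem}

\begin{proof}
An element is standard if and only if it has a fixed point on $\Out(S)/E$, a set on which $D$ acts regularly. If $x_{p'}$ has a fixed point, then it has exactly $|\Cent_D(x_{p'})|$ of them. This number is prime to $p$, so the $p$-part of $x$ fixes one of them. We may therefore assume that $x=x_{p'}$.

If $x$ is standard, we may assume that $x\in E$. By Glauberman's lemma \cite[Lem.~13.8]{Isa76}, the automorphism $x$ fixes some $u\in\Xi$. Then $ux$ is an element as required.

Conversely, suppose that $g\in x$ commutes with a regular unipotent element $u\in S$. After conjugating, we may assume that $u\in\Xi$. Write $g=be$ with $b\in\wS$ and $e\in E$. Then $b$ conjugates $e(u)\in\Xi$ to $u$. So $b\in S$ by \eqref{eq:xi}, and $x=e$.
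\end{proof}

\begin{lem}\label{lem:nonreg}
If $r\geq2$ and $u\in S$ is unipotent but not regular, then $q^{r+1}$ divides $|\Cent_S(u)|$.
\end{lem}

\begin{proof}
It suffices to show that $\Cent_\bG(u)$ has a unipotent subgroup of dimension at least $r+1$. Indeed, the unipotent radical of an $F$-stable Borel subgroup of $\Cent_\bG^\circ(u)$ then has at least this dimension. For this purpose, we may replace $u$ by any $\bG$-conjugate.

We may assume that $u\in\bU$ and that its coordinate at some simple root $\alpha$ is zero. Let $\beta$ be a simple root adjacent to $\alpha$. Conjugate $u$ by the elements of the rank one subgroup attached to $\alpha$. These conjugates lie in $\bU$ and have $\alpha$-coordinate zero. Their $\beta$-coordinates define a section of a non-trivial line bundle on $\mathbb P^1$, which must vanish somewhere. So we may assume that the $\beta$-coordinate of $u$ is zero as well.

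Let $\mathbf V\lhd\bU$ be the product of the root subgroups for the non-simple positive roots other than $\alpha+\beta$. The image of $u$ in $\bU/\mathbf V$ is central, so the $\bU$-class of $u$ lies in $u\mathbf V$. Hence $\dim\Cent_\bU(u)\geq\dim\bU/\mathbf V=r+1$.
\end{proof}

\begin{lem}\label{lem:recognize}
Assume that $\gcd(|D|,|E|)>1$ and $S\neq\POm_8^+(3)$. If $u\in S$ is regular unipotent and $u\cor u'$, then $u'$ is a regular unipotent element of $S$.
\end{lem}

\begin{proof}
We know that $u'$ is a non-trivial $p$-element of $S$, so we may assume that $r\geq2$. Since $D\neq1$, the prime $p$ is good for $\bG$ unless $\bG$ is of type $\mathrm E_6$ with $p=2$ or of type $\mathrm E_7$ with $p=3$. We have $|\Cent_S(u)|=\nu q^r$, where $\nu=1$ if $p$ is good and $\nu=p$ in the two exceptional cases; see \cite[\S12.2]{DM20} and the tables in \cite[Ch.~22]{LS12}. Hence
\[|\Cent_S(u')|_p\leq|\Cent_H(u')|_p=|\Cent_G(u)|_p\leq\nu\,|E|_p\,q^r.\]
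By Lemma \ref{lem:nonreg}, it is enough to check that $\nu|E|_p<q$. Write $f_p$ for the $p$-part of $f$.

If $p=2$, then $|D|$ is odd and $\bG$ is of type $\mathrm A$ or $\mathrm E_6$. Our assumption then forces $f$ to have an odd prime divisor. So $\nu|E|_2\leq4f_2<8^{f_2}\leq q$.

If $p$ is odd, then $\nu|E|_p=f_p<q$, unless $p=3$ and $S$ is of untwisted type $\mathrm D_4$ or $\mathrm E_7$. In those cases our assumptions give $f\geq2$, and so $\nu|E|_3=3f_3<3^f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard}]
Suppose that $x$ is standard. By Lemma \ref{lem:test}, there is some $g\in x_{p'}$ whose $p$-part is regular unipotent. Since $x_{p'}\cor y_{p'}$, there is some $h\in y_{p'}$ with $g\cor h$. The $p$-parts of $g$ and $h$ correspond as well, so $y$ is standard by Lemmas \ref{lem:recognize} and \ref{lem:test}. The converse follows by symmetry.
\end{proof}

\section{The groups $\POm_{2n}^+(q)$ with $n$ even}\label{sec:D}

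Throughout this section, $S=\POm_{2n}^+(q)$ with $n\geq4$ even. Then
\[\Out(S)=\Delta\times\langle\varphi\rangle,\qquad\text{where }\Delta:=D\rtimes\Gamma.\]
If $q$ is even, then $\Delta$ is $\mathfrak S_3$ for $n=4$ and $\mathfrak S_2$ for $n\geq6$. If $q$ is odd, then $D$ is a Klein four group, and $\Delta$ is $\mathfrak S_4$ for $n=4$ and dihedral of order $8$ for $n\geq6$.

\begin{lem}\label{lem:Delement}
If $x\in X$ and $y\in Y$ with $x\cor y$, then $x$ and $y$ are conjugate in $\Out(S)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:C}, we have $x=\delta z$ and $y=\delta'z$, where $z\in\langle\varphi\rangle$ and the elements $\delta,\delta'\in\Delta$ have conjugate images in $\Gamma$. This proves the claim if $q$ is even.

If $S=\POm_8^+(3)$, then $z=1$. The class of an element of $\mathfrak S_4$ is determined by its order together with the class of its image in $\mathfrak S_3$, so the claim holds here too.

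In the remaining cases, Proposition \ref{prop:standard} shows that $\delta$ is conjugate into $\Gamma$ if and only if $\delta'$ is. These conditions separate the five classes of $\mathfrak S_4$. They also separate the five classes of the dihedral group, except for the two non-trivial classes contained in $D$. So by symmetry, it remains to exclude the case that $n\geq6$, that $\delta$ is the $\Gamma$-invariant involution of $D$, and that $\delta'$ is another involution of $D$.

After replacing $x$ and $y$ by a suitable odd power, we may assume that $z$ is induced by $\sigma:=\varphi^{f/k}$, where $k\geq 1$ is a power of $2$. Put $q_0:=p^{f/k}$. The group $\bG^\sigma$ is the group of proper similitudes of the split quadratic form over $\FF_{q_0}$, modulo scalars. The subgroup $\kappa_\sigma^{-1}(\langle\delta\rangle)$ is the image of $\SO_{2n}^+(q_0)$.

Let $g_0$ be the image of $\diag(\xi,1,\ldots,1,\xi^{-1})\in\SO_{2n}^+(q_0)$, where $\xi\in\FF_{q_0}^\times$ is a non-square. Then $\kappa_\sigma(g_0)=\delta$. By Lemma \ref{lem:shintani}, there is a $p'$-element $g\in x$ with
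\[|\Cent_G(g)|_p\geq|\Cent_{\bG^\sigma}(g_0)|_p=q_0^{(n-1)(n-2)}.\]
Let $h\in y$ with $g\cor h$, and let $h_0\in\bG^\sigma$ be attached to $h$ by Lemma \ref{lem:shintani}. Then $h_0$ is represented by a semisimple similitude whose multiplier $\mu$ is a non-square in $\FF_{q_0}$. The two square roots of $\mu$ are Galois conjugate, so they have the same multiplicity $b\geq0$ as eigenvalues. The root system of $\Cent^\circ_\bG(h_0)$ is therefore that of $\SO_b\times\SO_b\times\prod_i\GL_{b_i}$, where $b+\sum_i b_i=n$. It has at most $\binom b2+\sum_i\binom{b_i}2\leq\binom n2$ positive roots. Since $|Y|_p\leq f/k<q_0$, we obtain
\[|\Cent_H(h)|_p<q_0^{\binom n2+1}.\]
For $n\geq6$, this contradicts $|\Cent_G(g)|=|\Cent_H(h)|$.
\end{proof}

\begin{prop}\label{prop:D}
If $S=\POm_{2n}^+(q)$ with $n\geq4$ even, then $X$ and $Y$ are conjugate in $\Out(S)$.
\end{prop}

\begin{proof}
Corresponding classes of $X$ and $Y$ have the same length. So by Lemma \ref{lem:Delement}, the groups $X$ and $Y$ meet every class of $\Out(S)$ in the same number of elements. In each of the four possible groups $\Delta$, a subgroup is determined up to conjugacy by the sizes of its intersections with the classes. We may therefore assume that $X\cap\Delta=Y\cap\Delta=:B$.

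Let $z$ generate the common projection of $X$ and $Y$ to $\langle\varphi\rangle$. Then $X=\langle B,\delta z\rangle$ and $Y=\langle B,\delta'z\rangle$ for some $\delta,\delta'\in\Norm_\Delta(B)$. The cosets $\delta B$ and $\delta'B$ meet every class of $\Delta$ equally often, and it suffices to show that they are conjugate under $\Norm_\Delta(B)$.

This is clear if $B\lhd\Delta$. It is also clear if $|\Norm_\Delta(B):B|\leq2$, since only the trivial coset contains $1$. Up to conjugacy, the only other case is $\Delta=\mathfrak S_4$ and $B=\langle(12)(34)\rangle$. Here the three non-trivial cosets of $B$ in its normalizer consist of transpositions, double transpositions and $4$-cycles, respectively. Hence $\delta B=\delta'B$.
\end{proof}

\section{Groups with cyclic $D$}\label{sec:cyclic}

We now assume that $S$ is not one of the groups from Section \ref{sec:D}, so that $D$ is cyclic and $E$ is abelian. By Theorem \ref{thm:C}, we have $\pi(x)=\pi(y)$ whenever $x\cor y$. In particular, $\pi(X)=\pi(Y)$, and the subgroups $X\cap D$ and $Y\cap D$ have the same order and hence coincide.

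\begin{notation}
Put $A:=\pi(X)$, $D_0:=X\cap D$ and $M:=D/D_0$. We write $M$ additively as $\ZZ/m\ZZ$. There are $1$-cocycles $c,c'\colon A\to M$ such that
\[X/D_0=\{(c(e),e)\mid e\in A\}\quad\text{and}\quad Y/D_0=\{(c'(e),e)\mid e\in A\}.\]
We write $G_0:=G\cap\wS$ and $H_0:=H\cap\wS$. These normal subgroups correspond under Theorem \ref{thm:classical}(c), and they are equal as subgroups of $\Aut(S)$.
\end{notation}

Conjugating $X$ by an element of $D$ changes $c$ by an arbitrary coboundary. Conjugating by $e\in E$ replaces $c$ by $ec$. If $\gcd(|D|,|E|)=1$, then $H^1(A,M)=0$, so $X$ and $Y$ are conjugate. \emph{For the rest of the discussion, we assume that $\gcd(|D|,|E|)>1$.}

Some element of $X$ above $e\in A$ is standard if and only if $c(e)\in(1-e)M$. So Proposition \ref{prop:standard} gives
\begin{equation}\label{eq:star}
c(e)\in(1-e)M\iff c'(e)\in(1-e)M\qquad\text{for every }e\in A.
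\end{equation}

\subsection{First comparison of the cocycles}

\begin{lem}\label{lem:minus}
Suppose that some $e_0\in A$ acts as $-1$ on $M$.
\begin{enumerate}[(a)]
\item After changing $c$ and $c'$ by coboundaries, we have $c(e_0)=c'(e_0)\in\{0,1\}$ and $2c=2c'$.
\item If $m$ is odd, or $m=4$, or $A$ is cyclic, then $c$ and $c'$ are cohomologous.
\end{enumerate}
\end{lem}

\begin{proof}
Coboundaries change $c(e_0)$ by arbitrary elements of $2M$, and $|M/2M|\leq2$. So the first claim of (a) follows from \eqref{eq:star}. Expanding $c(e_0e)=c(ee_0)$ gives
\begin{equation}\label{eq:twice}
2c(e)=(1-e)c(e_0)\qquad\text{for every }e\in A,
\end{equation}
and similarly for $c'$. This proves (a), as well as (b) for odd $m$.

Let $m=4$. Then $A$ is generated by $e_0$ and the elements $e$ acting trivially on $M$. For such $e$, the values $c(e)$ and $c'(e)$ lie in $\{0,2\}$ by \eqref{eq:twice}, and so they are equal by \eqref{eq:star}. Hence $c=c'$.

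Finally, let $A=\langle e\rangle$. Evaluation at $e$ embeds $H^1(A,M)$ in the cyclic group $M/(1-e)M$. Since \eqref{eq:twice} holds for every cocycle, $H^1(A,M)$ is annihilated by $2$. It therefore has order at most $2$, and \eqref{eq:star} gives the claim.
\end{proof}

\begin{prop}\label{prop:small}
If $m\leq4$, then $X$ and $Y$ are conjugate in $\Out(S)$.
\end{prop}

\begin{proof}
Here $\Aut(M)=\{\pm1\}$. If $A$ acts non-trivially on $M$, then $m\in\{3,4\}$ and Lemma \ref{lem:minus}(b) applies. Otherwise, $c$ and $c'$ are homomorphisms, and they have the same kernel by \eqref{eq:star}. Hence $c'=\pm c$. Since some element of $E$ acts as $-1$ on $M$, the claim follows.
\end{proof}

We are left with the case $m\geq5$. Then $\bG=\PGL_n(\overline\FF_p)$, and $S$ is $\PSL_n(q)$ or $\PSU_n(q)$, with $m\mid n$. In particular, $n\geq5$. We let $\gamma$ denote the graph automorphism of $\bG$ of order $2$, as well as its image in $E$.

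\subsection{Linear and unitary groups with $\gamma\notin A$}

In this subsection, assume that $m\geq5$ and $\gamma\notin A$, and put $k:=|A|$. Then $A$ is generated by an endomorphism $\sigma\in\{\varphi^{f/k},\varphi^{f/k}\gamma\}$ with $\sigma^k=F$. In the linear case, this holds because $A$ embeds in $E/\langle\gamma\rangle$. In the unitary case, $k$ is odd and we take $\sigma=\varphi^{f/k}\gamma$.

Condition \eqref{eq:star} cannot distinguish $c$ from its multiples by units modulo $m$. To do so, we use a representation in defining characteristic.

Let $L$ be the simple $\bG$-module of highest weight $\omega_1+\omega_{n-1}$. The composition factors of $\mathfrak{gl}_n$ are $L$ and one or two trivial modules. By L\"ubeck's classification \cite[Thms.~4.4, 5.1]{Lub01} and Steinberg's tensor product theorem, a non-trivial simple $\SL_n(\overline\FF_p)$-module of dimension less than $n^2$, for $n\geq5$, is either a Frobenius twist of $L$ or has dimension
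\begin{equation}\label{eq:dims}
n,\qquad \tbinom n2,\qquad \tbinom{n+1}2,\qquad\text{or}\qquad\tbinom n3\text{ with }n\leq8.
\end{equation}
All of these numbers are smaller than $\dim L$.

\begin{lem}\label{lem:adjoint}
Let $g\in G$ with $\pi(g)=\sigma$, and suppose that $g^k$ is $\bG$-conjugate to the image of $\diag(\xi,1,\ldots,1)$. Let $h\in H$ with $g\cor h$. Then $g^k$ is $\bG$-conjugate to $(h^k)^{\pm p^i}$ for some sign and some $i\geq0$.
\end{lem}

\begin{proof}
By Steinberg's restriction theorem, the twists of $L$ by $1,\sigma,\ldots,\sigma^{k-1}$ are pairwise non-isomorphic simple $S$-modules. Hence $V:=\Ind_{G_0}^GL$ is a simple module for $\overline\FF_p\otimes\Lambda$. We first identify $V$ as an $H$-module.

By Theorem \ref{thm:C}, the cyclic group $H/H_0$ is generated by $h$, and $\pi(h)=\sigma$. By Clifford theory, the restriction of $V$ to $H_0$ is the sum of the $t$ distinct conjugates of some simple module $L'$, where $k=st$. Every simple $S$-module in characteristic $p$ is $\wS$-invariant, and $H_0/S$ is cyclic, so $L'$ remains simple on $S$. We have $\dim L'=s\dim L$.

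The restriction of $L'$ to $S$ is invariant under $\tau:=\sigma^t$, and $\tau^s=F$. By Steinberg's theorems, it can be written uniquely as $L_0\otimes L_1^\tau\otimes\cdots\otimes L_{s-1}^{\tau^{s-1}}$, where the $L_j$ are simple $\SL_n(\overline\FF_p)$-modules with $q^{1/s}$-restricted highest weights. Twisting by $\tau$ permutes the $L_j$ cyclically, so they are all isomorphic. Thus
\[n^s\leq(\dim L_0)^s=s\dim L<sn^2,\]
which forces $s\leq2$. If $s=2$, then $\dim L_0<\sqrt2\,n$, so $\dim L_0=n$ by \eqref{eq:dims}. This gives $n^2=2\dim L\geq2n^2-4$, a contradiction. Hence $s=1$. By \eqref{eq:dims} again, we conclude that
\[L'\cong L^{(p^i)}\otimes\lambda\]
for some $i\geq 0$ and some homomorphism $\lambda\colon H_0/S\to\overline\FF_p^\times$.

Since $g$ commutes with $g^k$, the element $g^k$ has the same eigenvalues on each of the $k$ conjugates of $L$ in $V$. The same holds for $h^k$ and the conjugates of $L'$. So by Lemma \ref{lem:charpoly}, the eigenvalues of $h^k$ on $L'$ are those of $g^k$ on $L$. These consist of $n-1$ copies each of $\xi$ and $\xi^{-1}$, together with at least $n^2-2n$ copies of $1$.

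The element $h^k$ is semisimple, as it has the same order as $g^k$. Let $n_\alpha$ be the multiplicity of $\alpha$ as an eigenvalue of a fixed lift of $h^k$ to $\GL_n(\overline\FF_p)$. For $\rho\neq1$, the multiplicity of $\rho$ as an eigenvalue of $h^k$ on $L$ is
\[\sum_\alpha n_\alpha n_{\rho\alpha}\leq\min\Big(\sum_\alpha n_\alpha^2,\ n^2-\sum_\alpha n_\alpha^2\Big)\leq\frac{n^2}2<n^2-2n.\]
It follows that $\lambda(h^k)=1$, so $(h^k)^{p^i}$ and $g^k$ have the same eigenvalues on $L$. In particular, $n^2-\sum_\alpha n_\alpha^2\leq2(n-1)$, which forces $n_\alpha\geq n-1$ for some $\alpha$. Comparing eigenvalues once more shows that $(h^k)^{p^i}$ is conjugate to the image of $\diag(\xi^{\pm1},1,\ldots,1)$.
\end{proof}

\begin{prop}\label{prop:nograph}
If $m\geq5$ and $\gamma\notin A$, then $X$ and $Y$ are conjugate in $\Out(S)$.
\end{prop}

\begin{proof}
Write $X=\langle D_0,\delta\sigma\rangle$ with $\delta\in D$. The group $\bG^\sigma$ is $\PGL_n(q^{1/k})$ or $\PGU_n(q^{1/k})$. Each fiber of $\kappa_\sigma$ therefore contains an element that is $\bG$-conjugate to the image of some $\diag(\xi,1,\ldots,1)$. Choose such an element $g_0$ with $\kappa_\sigma(g_0)=\delta[D,\sigma]$. Let $g\in G$ with $gS=\delta\sigma$ correspond to it under Lemma \ref{lem:shintani}.

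Let $h\in H$ with $g\cor h$. By Theorem \ref{thm:C}, we have $hS=\delta'\sigma$ for some $\delta'\in D$, and so $Y=\langle D_0,\delta'\sigma\rangle$. Let $h_0\in\bG^\sigma$ be attached to $h$ by Lemma \ref{lem:shintani}. By Lemma \ref{lem:adjoint}, the elements $g_0$ and $h_0^{\pm p^i}$ are $\bG$-conjugate for some sign and some $i$. Since $\Cent_\bG(g_0)$ is connected, they are conjugate in $\bG^\sigma$. Applying $\kappa_\sigma$, we obtain
\[\delta\equiv(\delta')^{\pm p^i}\pmod{[D,\sigma]}.\]
Some element of $E$ acts on $D$ by $(\pm p^i)$-th powers, and it commutes with $\sigma$. Hence $\delta'\sigma$ is conjugate to $\delta\sigma$ in $\Out(S)$. As $D_0\lhd\Out(S)$, this proves the claim.
\end{proof}

\subsection{Linear and unitary groups with $\gamma\in A$}

\begin{rem}
In this last case, it is not enough to compare individual elements of $X$ and $Y$. For $S=\PSL_8(9)$, the group $\Out(S)$ is the holomorph of $\ZZ/8\ZZ$. The cocycles $c=0$ and $c'$ with $c'(\gamma)=0$ and $c'(\varphi)=4$ define the well-known pair of non-conjugate subgroups of this group that meet every conjugacy class equally often.
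\end{rem}

We will use the Weil characters of $\wS=\PGL_n(q)$, for $n\geq5$. Let $\eta$ be a complex linear character of $\FF_q^\times$ with $\eta^n\neq1$. For $b$ in the stabilizer in $\GL_n(q)$ of a fixed line, let $\alpha(b)$ be the scalar by which $b$ acts on that line. Inducing the character $b\mapsto\eta(\alpha(b)^{-n}\det b)$ gives a character $\chi_\eta$ of $\wS$ of degree
\[w:=(q^n-1)/(q-1).\]
Its restriction to $S$ is irreducible and determines $\eta^n$. We have $\overline{\chi_\eta}=\chi_{\eta^{-1}}$, and $\chi_{\eta\mu}=\chi_\eta\cdot(\mu\circ\det)$ whenever $\mu^n=1$. By Tiep--Zalesskii \cite[Thm.~3.1]{TZ96}, every non-trivial irreducible character of $S$ has degree at least $w-1$, and those of degree $w$ are restrictions of characters $\chi_\eta$. Recall also that $\gamma$ acts on the characters of $\wS$ by complex conjugation.

\begin{prop}\label{prop:graph}
If $m\geq5$ and $\gamma\in A$, then $X$ and $Y$ are conjugate in $\Out(S)$.
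\end{prop}

\begin{proof}
We apply Lemma \ref{lem:minus} with $e_0=\gamma$. By part (b), we may assume that $m$ is even and that $A$ is not cyclic. Then $S=\PSL_n(q)$ with $q$ odd, and $A=\langle\sigma\rangle\times\langle\gamma\rangle$, where $\sigma=\varphi^{f/k}$ and $k$ is even. Put $q_0:=p^{f/k}$. By part (a), we may assume that
\[c(\gamma)=c'(\gamma)\in\{0,1\}\quad\text{and}\quad c'(\sigma)-c(\sigma)\in\{0,m/2\}.\]
We suppose that $c'(\sigma)=c(\sigma)+m/2$ and derive a contradiction.

\smallskip
\emph{Case 1: $c(\gamma)=0$.} By \eqref{eq:twice} and symmetry, we may assume that $c=0$ and $c'(\sigma)=m/2$. The regular unipotent elements form a single class of $\wS$. So by \eqref{eq:xi}, the set $\Xi$ lies in one $S$-class, whose stabilizer in $\Out(S)$ is $E$.

It follows that the $G$-classes of regular unipotent elements of $S$ correspond to the orbits of $A$ on $M$ under the affine action $v\mapsto ev+c(e)$. The length of a class is the length of the orbit times a constant depending only on $G_0$. The same description holds for $H$ and $c'$.

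The action defined by $c$ has a fixed point. The action defined by $c'$ has none, since the fixed points of $\gamma$ are $0$ and $m/2$, and $\sigma$ interchanges them. This contradicts Lemma \ref{lem:recognize}, because corresponding classes have the same length.

\smallskip
\emph{Case 2: $c(\gamma)=1$.} By \eqref{eq:twice}, we have $c(\sigma)\equiv(1-q_0)/2\pmod{m/2}$. The integer $(q-1)/(q_0-1)$ is even, since $k$ is. So in $M$ we have
\[0=c(\sigma^k)=\frac{q-1}{q_0-1}\,c(\sigma)=\frac{1-q}2.\]
Thus $2m$ divides $q-1$, and $\FF_q^\times$ has a linear character $\eta$ of order $2m$. Define an irreducible character of $\wS$ by
\[\widetilde\theta:=\begin{cases}\eta\circ\det&\text{if }\eta^n=1,\\ \chi_\eta&\text{if }\eta^n\neq1.\end{cases}\]
In either case, $\widetilde\theta^\gamma=\widetilde\theta\cdot(\eta^{-2}\circ\det)$, and $\eta^2\circ\det$ is a faithful character of $\wS/G_0=M$. Hence the restriction $\theta$ of $\widetilde\theta$ to $G_0$ is a non-trivial $\gamma$-invariant irreducible character.

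We claim that $\theta$ is the only non-trivial $\gamma$-invariant irreducible character of $G_0$ of degree $\theta(1)$. If $\theta(1)=1$, this holds because $G_0/S$ is cyclic and inverted by $\gamma$. Suppose that $\theta(1)=w$. An irreducible character of $G_0$ of degree $w$ is non-trivial on $S$, and so restricts irreducibly to $S$. By Gallagher's theorem \cite[Cor.~6.17]{Isa76}, it is the restriction of some $\chi_\mu$. Moreover, $\chi_\mu$ and $\chi_{\mu'}$ agree on $G_0$ if and only if $\mu^m=(\mu')^m$. So invariance under $\gamma$ means that $\mu^{2m}=1$. Since $m\mid n$ and $\mu^n\neq1$, this forces $\mu^m=\eta^m$, proving the claim. Note that all irreducible characters of $G_0$ of degree $\theta(1)$ are $\wS$-invariant, and that $\theta$ is $\sigma$-invariant by the claim.

In $M\rtimes A$, consider the pairwise commuting elements
\[u:=(1,\gamma),\qquad v:=(c(\sigma),\sigma),\qquad z:=(m/2,1).\]
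Both $u$ and $z$ are involutions. We have $G/G_0=\langle u,v\rangle$ and $H/H_0=\langle u,vz\rangle$. Let $G_1$ be the preimage of $\langle u\rangle$ in $\Aut(S)$.

The formula for $\widetilde\theta^\gamma$ shows that $u$ interchanges the two extensions of $\theta$ to the preimage of $\langle z\rangle$. So $\theta$ does not extend to the preimage of $\langle u,z\rangle$, and therefore $z$ interchanges the two extensions of $\theta$ to $G_1$. Exactly one of $v$ and $vz$ then fixes these extensions. Since $G/G_1$ and $H/G_1$ are cyclic, $\theta$ extends to exactly one of the groups $G$ and $H$.

By symmetry, suppose that $\theta$ extends to $G$. View a representation affording this extension as a representation of $H$, through $\Lambda$. It has degree $\theta(1)$ and is non-trivial on $H_0$. If $\theta(1)=w$, it is also non-trivial on $S$, and hence irreducible on $S$ by Clifford's theorem and the degree bound. So in either case its restriction to $H_0=G_0$ affords a non-trivial irreducible character of degree $\theta(1)$. This character is invariant under $u$, and hence under $\gamma$. By the claim, it is $\theta$. Thus $\theta$ also extends to $H$, a contradiction.
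\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Comparing ranks shows that $H$ is finite. By Section \ref{sec:setup}, we may regard $G$ and $H$ as subgroups of $\Aut(S)$ containing $S$, and they are equal if $\Out(S)$ is cyclic.

Suppose that $\Out(S)$ is not cyclic. If $S=\POm_{2n}^+(q)$ with $n\geq4$ even, then $X$ and $Y$ are conjugate by Proposition \ref{prop:D}. Otherwise $D$ is cyclic and $E$ is abelian. If their orders are coprime, we saw at the start of this section that $X$ and $Y$ are conjugate. If not, this follows from Propositions \ref{prop:small}, \ref{prop:nograph} and \ref{prop:graph}. Hence in all cases $G$ and $H$ are conjugate in $\Aut(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
The centralizer $C$ of a non-abelian chief factor $K/L$ is the largest normal subgroup satisfying $C\cap K=L$. The chief factor $K'/L'$ has the same order as $K/L$, so it is also non-abelian. Since the correspondence in Theorem \ref{thm:classical}(c) is an isomorphism of lattices, it maps $C=\Cent_G(K/L)$ to $C'=\Cent_H(K'/L')$. Hence $\ZZ[G/C]\cong\ZZ[H/C']$. The group $G/C$ is almost simple, and so Theorem \ref{thm:A} applies.
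\end{proof}

\end{document}
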